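\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\def\dt{\partial_t}
\def\p{\partial}
\def\ls{\lesssim}
\def\eb{\bar\eta}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cY{\mathcal Y}
\def\sA{\mathsf A}
\def\ff{\mathfrak f}
\def\Rea{\operatorname{Re}}

\begin{document}
\title{A Short Proof of Wellposedness and Decay\\ for Viscous Surface Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a three-dimensional layer of viscous incompressible fluid with a rigid bottom and a free top, under gravity and without surface tension. We give short proofs of the two main theorems of L.~Wu \cite{Wu}: local wellposedness for large data, and global wellposedness with algebraic decay for small data in the infinite layer. Three devices shorten the argument: (1) the linear problem is solved once, for the highest time derivative of a divergence-free velocity; (2) an explicit corrector makes the iteration contract in the basic energy norm; (3) one differential inequality at each horizontal frequency gives both the decay and the top-order bound. No minimal derivative counts or tables of interpolation exponents are needed, and no wellposedness theorem for a free boundary problem is quoted.

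\noindent\textbf{Keywords:} free surface, Navier-Stokes equations, algebraic decay
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem Presentation}
Let $\Sigma$ be $\mathbb R^2$ or $(L_1\mathbb T)\times(L_2\mathbb T)$. Fix a constant $b_0>0$ and a positive function $b$ with $b-b_0\in H^s(\Sigma)$ for every $s$. The fluid fills
\[
\Omega(t)=\{(y',y_3)\in\Sigma\times\mathbb R:\ -b(y')<y_3<\eta(y',t)\},\qquad \Omega_0=\Omega(0).
\]
Normalize viscosity and gravity to one and remove the hydrostatic part of the pressure. The equations of motion are
\begin{equation}\label{origin}
\begin{cases}
\dt u+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \nabla\cdot u=0&\text{in }\Omega(t),\\
(pI-\mathbb Du)\cN=\eta\cN,\quad \dt\eta=u\cdot\cN&\text{on }\{y_3=\eta\},\\
u=0&\text{on }\{y_3=-b\},
\end{cases}
\end{equation}
with data $(u_0,\eta_0)$. Here $(\mathbb Du)_{ij}=\p_iu_j+\p_ju_i$, $D=(\p_1,\p_2)$ and $\cN=(-D\eta,1)$.

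\subsection{Previous Results}
Local solutions were first built in Lagrangian coordinates by Solonnikov \cite{So} and Beale \cite{Be1}. With surface tension, Beale \cite{Be2} obtained global solutions, and Beale and Nishida \cite{BN} derived their decay from that of the linearized problem. Hataya and Kawashima \cite{HK} announced decay without surface tension for $\eta_0\in L^1$.

Guo and Tice proved local wellposedness for small data \cite{GT1}, and global wellposedness in the infinite layer \cite{GT2} by coupling a bounded high-order energy to a decaying low-order one. Wu \cite{Wu} extended the local theorem to large data and shortened the global argument, while quoting many estimates from \cite{GT1,GT2}.

Later, Ren, Xiang and Zhang \cite{RXZ} and Gui and Li \cite{GL} lowered the regularity in the local theory. Gui \cite{Gui} gave a Lagrangian global theory based on four good unknowns. Wang \cite{Wa} removed the low-frequency hypothesis, allowing the top norms to grow slowly. The last two papers use the two-tier energy method of \cite{GT2}. We do not recover these extensions.

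Several of our ingredients are borrowed.
\begin{itemize}
\item The flattening and the divergence-free velocity $v$ below go back to \cite{Be2}. Differentiating $v$ in time amounts to using the operator $D_t$ of \cite{GT1}.
\item Bounded high norms, decaying low norms and a growing $H^{4N+1/2}$ norm of $\eta$ form the scheme of \cite{GT2}.
\item The $\epsilon$-Poisson integral is from \cite{Wu}. So is the plan of Lemma \ref{stokes}, with horizontal derivatives first and vertical ones second; see also \cite{CS}.
\item The corrector in Theorem \ref{contraction} is a finite-difference relative of Alinhac's good unknown \cite{Al}, which was used for this system in \cite{Wa}.
\item Lemma \ref{lyap} is a forced version of the fixed-frequency decay estimate of Tice and Zbarsky \cite{TZ}, who also use an auxiliary test function.
\end{itemize}

\subsection{Geometric Formulation}
Let $\Omega=\Sigma\times(-b_0,0)$, with top $\Sigma$ and bottom $\Sigma_b$. A hat denotes the horizontal Fourier transform, with $D$ corresponding to $i\xi$. For $\epsilon>0$ put
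\[
\hat{\eb}=e^{\epsilon|\xi|x_3}\hat\eta,\qquad \tilde b=1+\frac{x_3}{b_0},\qquad
\varphi=\frac b{b_0}x_3+\tilde b\eb,\qquad \Phi(x)=(x',\varphi(x)).
\]
Set $J=\p_3\varphi$, $\cA=(\nabla\Phi)^{-T}$, $\nabla_\cA=\cA\nabla$ and $S_\cA(p,u)=pI-\mathbb D_\cA u$, where $\mathbb D_\cA$ is the symmetric gradient built from $\nabla_\cA$. Composition with $\Phi$ turns \eqref{origin} into
\begin{equation}\label{system}
\begin{cases}
\dt u-J^{-1}\tilde b\,\dt\eb\,\p_3u+u\cdot\nabla_\cA u+\nabla_\cA\cdot S_\cA(p,u)=0,\quad \nabla_\cA\cdot u=0&\text{in }\Omega,\\
S_\cA(p,u)\cN=\eta\cN,\quad \dt\eta=u\cdot\cN&\text{on }\Sigma,\\
u=0&\text{on }\Sigma_b.
\end{cases}
\end{equation}
We shall use the quantities
\begin{gather*}
\cB=J\cA=\begin{pmatrix}J&0&-\p_1\varphi\\0&J&-\p_2\varphi\\0&0&1\end{pmatrix},\qquad
M=\cB^{-T},\qquad B=JM^TM,\\
q=p-\eb,\qquad v=\cB^Tu,\qquad \theta=\dt\eb,\qquad U=v-\tilde b\theta e_3,\qquad G=M^T(U\cdot\nabla u).
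\end{gather*}
Write $(\nabla u)_{ij}=\p_ju_i$. The rows of $\cB$ are divergence-free, so $\nabla\cdot v=\cB:\nabla u=J\nabla_\cA\cdot u$. Also $v_3=u\cdot\cN$ on $\Sigma$. Let
\[
W=\{w\in H^1(\Omega;\mathbb R^3):w|_{\Sigma_b}=0\},\qquad V=\{w\in W:\nabla\cdot w=0\},
\]
and define $\sA\nabla u=(\mathbb D_\cA u)\cB$ and $a(u,w)=(\sA\nabla u,\nabla w)=\frac12\int_\Omega J\,\mathbb D_\cA u:\mathbb D_\cA w$. For $(u,q)\in H^2\times H^1$, the system \eqref{system} says that $v\in V$, that $\dt\eta=v_3$ on $\Sigma$, and that
\begin{equation}\label{weak}
(J\dt u,w)+(\sA\nabla u-q\cB,\nabla w)=-(\cB\nabla\eb+U\cdot\nabla u,w)\qquad(w\in W).
\end{equation}
Replacing $w$ by $Mw$ gives the equivalent identity
\begin{equation}\label{weakv}
(B\dt v,w)+a(Mv,Mw)+(JM^T\dt M\,v,w)-(q,\nabla\cdot w)=-(\nabla\eb+G,w)\qquad(w\in W).
\end{equation}

\subsection{Main Theorem}
We write $\nm{\cdot}_s$ for the $H^s$ norm on $\Omega$ or on $\Sigma$, according to where the function lives. The compatibility conditions are recalled in Section \ref{data}.

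\begin{theorem}\label{local}
Let $N\ge3$ and $\eta_0+b\ge2b_0\delta>0$. Suppose that $K_0=\nm{u_0}_{2N}^2+\nm{\eta_0}_{2N+1/2}^2$ is finite and that the data are compatible of order $N$. Fix $\epsilon$ with $J(0)\ge\delta$, as Lemma \ref{poisson} allows. There is $T_0\in(0,1)$ such that, for $T<T_0$, system \eqref{system} has a solution on $[0,T]$ with these data and
\begin{align*}
&\sup_{[0,T]}\Big(\sum_{j=0}^N\nm{\dt^ju}_{2N-2j}^2+\sum_{j=0}^{N-1}\nm{\dt^jp}_{2N-2j-1}^2+\nm{\eta}_{2N+1/2}^2+\sum_{j=1}^N\nm{\dt^j\eta}_{2N-2j+3/2}^2\Big)\\
&\quad+\int_0^T\Big(\sum_{j=0}^N\nm{\dt^ju}_{2N-2j+1}^2+\sum_{j=0}^{N-1}\nm{\dt^jp}_{2N-2j}^2\Big)+\nm{\dt^{N+1}u}_{\mathcal X^*}^2\\
&\quad+\int_0^T\Big(\nm{\eta}_{2N+1/2}^2+\nm{\dt\eta}_{2N-1/2}^2+\sum_{j=2}^{N+1}\nm{\dt^j\eta}_{2N-2j+5/2}^2\Big)\le C(\Omega_0,\delta)P(K_0),
\end{align*}
where $P$ is a polynomial with $P(0)=0$. No other solution with these data has a finite left side. Each $\Phi(t)$ is a $C^{2N-2}$ diffeomorphism.
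\end{theorem}

\begin{remark}
Here $\mathcal X=\{w\in L^2(0,T;W):\nabla_\cA\cdot w=0\}$, and $\dt^{N+1}u$ is the functional $w\mapsto-\int_0^T(\dt^Nu,\dt(Jw))$, first defined on the dense set $M\,C_c^\infty((0,T);V)$.

In Theorem 1.1 of \cite{Wu} the integrated pressure sum is printed with upper limit $N$. The functional $\cD(u,p)$ used there, and the theorem proved at the end of Section 2 there, have upper limit $N-1$. We read the $N$ as a misprint and make no claim about $\dt^Np$.
\end{remark}

For the global result let $\Sigma=\mathbb R^2$, $b=b_0$ and $\epsilon=1$. Fix $\lambda\in(0,1)$ and let $I_\lambda$ be the horizontal multiplier $|\xi|^{-\lambda}$. With $k=2N+4$ and $i=1,2$, define
\begin{align*}
\cE_{2N}&=\nm{I_\lambda u}_0^2+\nm{I_\lambda\eta}_0^2+\sum_{j=0}^{2N}\big(\nm{\dt^ju}_{4N-2j}^2+\nm{\dt^j\eta}_{4N-2j}^2\big)+\sum_{j=0}^{2N-1}\nm{\dt^jp}_{4N-2j-1}^2,\\
\cE_{N+2,i}&=\nm{D^iu}_{k-i}^2+\nm{D^ip}_{k-i-1}^2+\nm{D^i\eta}_{k-i}^2\\
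&\qquad+\sum_{j=1}^{N+2}\big(\nm{\dt^ju}_{k-2j}^2+\nm{\dt^j\eta}_{k-2j}^2\big)+\sum_{j=1}^{N+1}\nm{\dt^jp}_{k-2j-1}^2,\\
\cF_{2N}&=\nm{\eta}_{4N+1/2}^2,\qquad
\mathcal G_N(T)=\sup_{[0,T]}\cE_{2N}+\sum_{i=1}^2\sup_{[0,T]}(1+t)^{i+\lambda}\cE_{N+2,i}+\sup_{[0,T]}\frac{\cF_{2N}}{1+t}.
\end{align*}

\begin{theorem}\label{global}
Let $N\ge4$. There are $\kappa,C>0$ with the following property. If the data are compatible of order $2N$ and $\cE_{2N}(0)+\cF_{2N}(0)\le\kappa$, then \eqref{system} has a unique solution on $[0,\infty)$ with these data, and
\[
\mathcal G_N(\infty)\le C\big(\cE_{2N}(0)+\cF_{2N}(0)\big).
\]
\end{theorem}

\begin{remark}
The fastest rate to be proved, for unsquared norms, is $t^{-1-\lambda/2}$. At the low level the whole nonlinearity decays at this rate, essentially because it is a product of factors of sizes $t^{-1/2}$ and $t^{-(1+\lambda)/2}$. We can therefore treat it as a given force in the linearized system, without recording where derivatives fall. The variable $v$ is what permits this: its divergence and kinematic equations are exactly linear.
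\end{remark}

\subsection{Convention and Terminology}
Throughout, $n\ge3$ is an integer and $m=2n$. We take $n=N$ in Theorem \ref{local} and $n=2N$ in Theorem \ref{global}. We write $u'=(u_1,u_2)$, and $\Lambda$ is the horizontal multiplier $\br\xi=(1+|\xi|^2)^{1/2}$. Constants in $\ls$ depend only on $n,b,\delta,\epsilon,\lambda$. The letter $P$ denotes a polynomial with such coefficients. At a fixed time we use the norms
\[
|f|_r=\sum_{2j\le r}\nm{\dt^jf}_{r-2j},\qquad |f|^\circ_r=\sum_{2j<r}\nm{\dt^jf}_{r-2j},\qquad
[c]_r=\nm{c}_{L^\infty}+|\nabla c|_{r-1}+|\dt c|_{r-2}.
\]
The first two agree for odd $r$. The third is a multiplier norm; the product rules of Lemma \ref{product} are used without comment. We let $\bar r\in\{0,1\}$ be the parity of $r$.

\subsection{Structure of This Paper}
Section 2 proves Theorem \ref{local} and Section 3 proves Theorem \ref{global}. The appendices contain elementary inequalities and the classical results that we quote.

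\section{Local Wellposedness for Large Data}

\subsection{$\epsilon$-Poisson Integral}
\begin{lemma}\label{poisson}
For integers $r\ge0$ we have $\nm{\eb}_r\ls\nm{\eta}_{r-1/2}$ and $\nm{\nabla\eb}_r\ls\nm{D\eta}_{r-1/2}$. If $\eta_0+b\ge2b_0\delta$, then $J(0)\ge\delta$ for all small $\epsilon$.
\end{lemma}
\begin{proof}
The estimates follow from $\int_{-b_0}^0e^{2\epsilon|\xi|x_3}dx_3\ls\br\xi^{-1}$. Since $J=(b+\eb)/b_0+\tilde b\p_3\eb$, we have $J(0)\ge2\delta-2\nm{\p_3\eb_0}_{L^\infty}$. Finally $\nm{\p_3\eb_0}_{L^\infty}\le C\epsilon\nm{\eta_0}_{5/2}$ with $C$ independent of $\epsilon$.
\end{proof}

\subsection{Preliminaries}
In Sections 2.2--2.5 we assume $J\ge\delta/2$. Let $\cH$ be the closure of $V$ in $L^2$.

\begin{lemma}\label{korn}
\begin{enumerate}
\item On $W$ we have $a(u,u)\ge c\nm{u}_1^2$, where $c>0$ depends only on $b$, $\delta$ and a bound for $\nm{\nabla\varphi}_{L^\infty}$.
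\item The map $\nabla\cdot:W\to L^2$ has a bounded right inverse.
\item $\cH^\perp=\{\nabla\chi:\chi\in H^1,\ \chi|_\Sigma=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend $u\circ\Phi^{-1}$ by zero below the bottom. Tile $\Sigma$ by congruent rectangles $S$. For large $l$, each column $\{y'\in S,\ -l<y_3<\eta\}$ is star-shaped with respect to a ball of fixed radius lying below the bottom. Apply Lemma \ref{classical}(1), sum over the columns, change variables, and use Poincar\'e's inequality.

(2) On each box $S\times(-b_0,0)$ fix a smooth field $w_*$, vanishing on the sides and the bottom, with $\int\nabla\cdot w_*=1$. Subtract a multiple of $\nabla\cdot w_*$ from the given function and apply Lemma \ref{classical}(2).

(3) If $F\perp V$, then by (2) there is $\chi\in L^2$ with $(F,w)=-(\chi,\nabla\cdot w)$ on $W$. This means that $F=\nabla\chi$ and $\chi|_\Sigma=0$. The converse is an integration by parts.
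\end{proof}

\subsection{Elliptic Estimates}
\begin{lemma}\label{stokes}
Let $\eta\in H^{m+1/2}$ and $1\le r\le m+1$. The problem
\begin{equation}\label{stokeseq}
(\sA\nabla u-q\cB,\nabla w)=(f^0,w)+(f^1,\nabla w)\quad(w\in W),\qquad \cB:\nabla u=g
\end{equation}
has a unique solution $(u,q)\in W\times L^2$, and
\[
\nm{u}_r+\nm{q}_{r-1}\le C\big(\nm{f^0}_{\max(r-2,0)}+\nm{f^1}_{r-1}+\nm{g}_{r-1}\big)
\]
whenever the right side is finite. The constant depends on $\eta$ only through a bound for $\nm{\eta}_{m+1/2}$.
\end{lemma}
\begin{proof}
The coefficients are bounded and their gradients lie in $H^{m-1}$. Thus they are multipliers of $H^s$ for $0\le s\le m$, and their gradients are multipliers for $0\le s\le m-1$.

\emph{Step 1: $r=1$.} Since $\cB:\nabla(Mw)=\nabla\cdot w$, Lemma \ref{korn}(2) reduces the problem to $g=0$. The Lax--Milgram theorem on $MV$ gives $u$, and Lemma \ref{korn}(2) then gives $q$.

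\emph{Step 2: horizontal derivatives.} Assume the result for some $r\le m$, and take data of level $r+1$. For a horizontal difference quotient $\p$, the pair $(\p u,\p q)$ solves \eqref{stokeseq} with data
\[
\p f^0,\qquad \p f^1-(\p\sA)\nabla u+q\,\p\cB,\qquad \p g-\p\cB:\nabla u,
\]
where the undifferentiated $u$ and $q$ are translated. These data are uniformly bounded at level $r$. (When $r=1$, write $\p f^0$ as a horizontal derivative of an average of translates of $f^0$, and include it in $f^1$.) Hence $Du\in H^r$ and $Dq\in H^{r-1}$.

\emph{Step 3: vertical derivatives.} Let $\Xi=(\sA\nabla u-q\cB)e_3$ and $\nu=\cB e_3=(-D\varphi,1)$. Step 2 gives $D\Xi\in H^{r-1}$, and the equation then gives $\p_3\Xi\in H^{r-1}$. So $\Xi\in H^r$. The constraint gives $\nu\cdot\p_3u\in H^r$. Up to terms containing only $Du$,
\[
\Xi=J^{-1}\big(|\nu|^2\p_3u+(\nu\cdot\p_3u)\nu\big)-q\nu .
\]
Taking the product with $\nu$ shows that $q\in H^r$, and then $\p_3u\in H^r$. Each step comes with the corresponding bound.
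\end{proof}

\subsection{Linear Navier-Stokes Estimates}
The first lemma converts time regularity into full regularity.

\begin{lemma}\label{regularity}
Suppose that $(u,q)$ solves \eqref{stokeseq} on a time interval, with $f^0-J\dt u$ in place of $f^0$. For $2\le r\le m+1$,
\[
|u|_r+|q|^\circ_{r-1}\le C\,P([\nabla\varphi]_m)\Big(\sum_{2j\le r}\nm{\dt^ju}_{\bar r}+|f^0|_{r-2}+|f^1|^\circ_{r-1}+|g|^\circ_{r-1}\Big),
\]
where $C$ depends on $\eta$ as in Lemma \ref{stokes}.
\end{lemma}
\begin{proof}
The solution operator of \eqref{stokeseq} depends smoothly on the coefficients in $L^\infty$, so we may differentiate in time. For $2j\le r-2$ apply $\dt^j$, and use Lemma \ref{stokes} at level $r-2j$. In every commutator a time derivative falls on a coefficient. Hence
\[
\nm{\dt^ju}_{r-2j}+\nm{\dt^jq}_{r-2j-1}\le C\nm{\dt^{j+1}u}_{r-2j-2}+C\,P([\nabla\varphi]_m)\big(|u|_{r-2}+|q|^\circ_{r-3}\big)+C\,\mathrm{data},
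\]
where ``data'' is the sum of the three norms of $f^0,f^1,g$ in the statement. Induct downward on $j$, and then upward on $r$ in steps of two.
\end{proof}

For $w\in V$ the pressure drops out of \eqref{weakv}. Differentiating $j$ times gives
\begin{equation}\label{diff}
(B\dt^{j+1}v,w)+a(M\dt^jv,Mw)=-(\dt^j(\nabla\eb+G),w)+\br{\Gamma_j,w}\qquad(w\in V),
\end{equation}
where $\Gamma_j$ collects the remaining terms of the Leibniz expansion. Put $\Theta_j=\sum_{i=1}^j\nm{\dt^i\nabla\varphi}_{7/4}$.

\begin{lemma}\label{commutator}
For $1\le j\le n$ and $4\le r\le m$,
\begin{align}
|\br{\Gamma_j,w}|&\le C\sum_{i<j}\nm{\dt^iv}_1\Big(\Theta_j\nm{w}_1+\nm{\dt^{j+1}\nabla\varphi}_0\nm{w}_{L^3}\Big)+C\Theta_1\nm{\dt^jv}_0\nm{w}_0,\label{gamma}\\
|\dt G|_{r-2}&\le C\big(|U|_r|u|_{r-1}+|U|_{r-2}|\dt u|_{r-1}\big),\label{conv}
\end{align}
with $C=P([\nabla\varphi]_{m-2}+|\dt\nabla\varphi|_{m-2})$.
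\end{lemma}
\begin{proof}
The space $H^{7/4}(\Omega)$ is an algebra of multipliers of $L^2$ and of $H^1$, and $\Theta_{n-1}\ls|\dt\nabla\varphi|_{m-2}$. So the time derivatives of orders $1,\dots,j$ of every coefficient are multipliers of norm at most $C\Theta_j$. The terms of $\Gamma_j$ are multiples of
\[
(\dt^iB\,\dt^{j+1-i}v,w),\qquad \big(\dt^{i_1}\sA\,\nabla(\dt^{i_2}M\,\dt^{j-i}v),\nabla(\dt^{i_3}M\,w)\big),\qquad 1\le i=i_1+i_2+i_3\le j,
\]
and of $(\dt^i(JM^T\dt M)\,\dt^{j-i}v,w)$ with $0\le i\le j$. Those containing $\dt^jv$ give the last term of \eqref{gamma}. Those containing $\dt^{j+1}\nabla\varphi$ are estimated in $L^2\times L^6\times L^3$. All others are covered by the multiplier bound. For \eqref{conv}, let $\dt$ fall in turn on $M$, $U$ and $u$.
\end{proof}

\subsection{Transport Equation}
\begin{lemma}\label{kinematic}
Let $u$ be any vector field on $\Omega$ and let $\dt\eta=u\cdot\cN$ on $\Sigma$. Then $\nm{\dt^j\theta}_r\ls\nm{\dt^{j+1}\eta}_{r-1/2}\ls\nm{\dt^jv}_r$ for $r\ge1$. If $v\in V$, this holds for $r=0$ as well. For $2\le r\le m$,
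\[
[\nabla\varphi]_r\ls1+|\eb|^\circ_{r+1},\qquad |\eb|^\circ_{r+1}\le sP(s),\quad\text{where } s=\nm{\eta}_{r+1/2}+|u|_{r-1}.
\]
\end{lemma}
\begin{proof}
The first claim follows from $\dt\eta=v_3$, the trace theorem and Lemma \ref{poisson}. For $r=0$ use the normal trace bound $\nm{w_3}_{H^{-1/2}(\Sigma)}\ls\nm{w}_0$ on $V$. The bound for $[\nabla\varphi]_r$ is immediate. Next,
\[
|\eb|^\circ_{r+1}\ls\nm{\eta}_{r+1/2}+|v|_{r-1}.
\]
We have $|v|_1\ls(1+\nm{\eta}_{5/2})|u|_1$, and $|v|_{r-1}\ls(1+|\eb|^\circ_r)|u|_{r-1}$ for $r\ge3$. Induct on $r$.
\end{proof}

\subsection{Navier-Stokes-Transport System}
Assume $J(0)\ge\delta$, and fix $\rho>0$ with $\nm{u_0}_m^2+\nm{\eta_0}_{m+1/2}^2\le\rho^2$. The letter $Q$ denotes a quantity $C(1+\rho)^\mu$. Here $\mu$ depends only on $n$, and $C$ depends only on $n,b,\delta,\epsilon$ and a bound for $\nm{\eta_0}_{m+1/2}$.

\subsubsection{Initial Data and Compatibility Conditions}\label{data}
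The time derivatives at $t=0$ are computed recursively from the equations. Let $j<n$, and suppose that those of $u$ and $\eta$ are known up to order $j$. The kinematic equation gives $\dt^{j+1}\eta(0)$. Differentiate $j$ times the strong form of \eqref{weakv} and the normal stress condition $q|\cN|^2=\cN\cdot\mathbb D_\cA u\,\cN$. At $t=0$ this gives
\[
B\,\dt^{j+1}v+\nabla\dt^jq=F_j\in H^{m-2j-2}(\Omega),\qquad \dt^jq|_\Sigma=g_j\in H^{m-2j-3/2}(\Sigma),
\]
with $F_j$ and $g_j$ already known. We require $\dt^{j+1}v(0)\in\cH$. By Lemma \ref{korn}(3) this is the coercive problem
\[
(B^{-1}(\nabla\dt^jq-F_j),\nabla\chi)=0\qquad(\chi\in H^1,\ \chi|_\Sigma=0).
\]
It determines $\dt^jq(0)$, and hence $\dt^{j+1}u(0)$. Subtract an extension of $g_j$, take horizontal difference quotients, and read $\p_3^2\dt^jq$ from the equation, as in Lemma \ref{stokes}. This gives
\[
\nm{\dt^jq}_{m-2j-1}\le Q\big(\nm{F_j}_{m-2j-2}+\nm{g_j}_{m-2j-3/2}\big).
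\]
Every term of $F_j$ and $g_j$ contains a factor derived from $u$ or $\eb$. So induction and the product rules give, at $t=0$,
\begin{equation}\label{jets}
|u|_m+|v|_m+|q|^\circ_{m-1}+|\eb|^\circ_{m+1}\le Q\rho .
\end{equation}
The data are \emph{compatible of order $n$} if
\begin{equation}\label{compatible}
\dt^jv(0)\in V,\qquad \dt^j\big(S_\cA(q,u)\cN\big)(0)=0\ \text{ on }\Sigma\qquad(0\le j<n).
\end{equation}
These are the conditions of \cite{GT1,Wu}, whose $D_t^ju$ is $M\dt^jv$. They imply that \eqref{diff} holds at $t=0$ for $j<n$.

\subsubsection{Construction of Iteration}
For $T<1$, let $\cK$ be the set of vector fields $\tilde u$ whose derivatives $\dt^j\tilde u(0)$, $j<n$, are those just computed, and for which
\[
\nm{\tilde u}_\cK:=\sup_{[0,T]}|\tilde u|_m+\Big(\int_0^T|\tilde u|_{m+1}^2\Big)^{1/2}\le R .
\]
By weak compactness, $\cK$ is complete for the norm of $L^2H^1$. It is nonempty if $R\ge Q\rho$. Indeed, extend each $\dt^ju(0)$ to a field $u^{(j)}$ on $\Sigma\times\mathbb R$, take $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and use $\sum_{j<n}\frac{t^j}{j!}\chi(t(1-\Delta))u^{(j)}$.

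Given $\tilde u\in\cK$, solve $\dt\eta=\tilde u\cdot\cN$ with $\eta(0)=\eta_0$, by Lemma \ref{transport}. Form the geometric quantities from $\eta$, and form $\tilde v,\tilde U,\tilde G$ from $\tilde u$ and $\eta$. The next iterate $u$ is to satisfy $u(0)=u_0$, $\cB^Tu\in V$, and
\begin{equation}\label{iteration}
(J\dt u,w)+(\sA\nabla u-q\cB,\nabla w)=(F,w)\quad(w\in W),\qquad F=-\cB\nabla\eb-\tilde U\cdot\nabla\tilde u .
\end{equation}
Below, $C_R$ may depend on $R$ and $\rho$, and $o(1)$ tends to zero with $T$, uniformly on $\cK$.

\subsubsection{Boundedness Theorem}
\begin{theorem}\label{bounded}
There is $R=Q\rho$ such that, for small $T$, problem \eqref{iteration} has a solution with $u\in\cK$ and $\sup|q|^\circ_{m-1}+\big\||q|^\circ_m\big\|_{L^2_t}\le R$.
\end{theorem}
\begin{proof}
Let $R$ be arbitrary for now. No $Q$ below depends on $R$.

\emph{Step 1: the geometry.} Lemma \ref{transport} gives $\nm{\eta}_{m+1/2}\le\nm{\eta_0}_{m+1/2}+o(1)$. Since $|\dt\tilde u|_{m-1}\le|\tilde u|_{m+1}$, we have $|\tilde u|_{m-1}\le Q\rho+\sqrt TR$. For small $T$, Lemma \ref{kinematic} therefore yields
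\begin{equation}\label{geom1}
|\tilde u|_{m-1}+|\eb|^\circ_{m+1}+|\tilde U|_{m-1}\le Q\rho,\qquad [\nabla\varphi]_m\le Q .
\end{equation}
In particular $|\dt J|\le Q$, so $J\ge\delta/2$ for small $T$. The same lemma and $\tilde v=\cB^T\tilde u$ give, in this order,
\begin{equation}\label{geom2}
|\theta|^\circ_m\ls|\tilde v|_m\le Q|\tilde u|_m,\qquad |\dt\theta|_{m-1}\ls|\dt\tilde v|_{m-1}\le Q|\tilde u|_{m+1}.
\end{equation}
Together with \eqref{conv}, these imply
\begin{equation}\label{geom3}
\nm{\dt^n\nabla\varphi}_2+\nm{\dt^{n+1}\nabla\varphi}_0+\nm{\dt^n(\nabla\eb+\tilde G)}_0\le Q|\tilde u|_{m+1}.
\end{equation}
Also $\Theta_{n-1}+\nm{\dt^n\nabla\varphi}_0\le Q$. Interpolating $H^{7/4}$ between $L^2$ and $H^2$, we get $\nm{\Theta_n}_{L^2_t}=o(1)$.

\emph{Step 2: the highest time derivative.} Put $\nm{z}_T=\nm{z}_{L^\infty L^2}+\nm{z}_{L^2H^1}$. For $z\in C([0,T];\cH)\cap L^2(0,T;V)$, let $v$ be the function with $\dt^nv=z$ and the prescribed derivatives $\dt^jv(0)\in V$, $j<n$. Then
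\begin{equation}\label{lowv}
\sum_{j<n}\nm{\dt^jv}_1\le Q\rho+C\sqrt T\nm{z}_T .
\end{equation}
Evaluate the right side of \eqref{diff}, with $j=n$ and $\tilde G$ in place of $G$, on this $v$. Call the result $\ell$. By \eqref{gamma}, \eqref{geom3}, \eqref{lowv} and $\nm{w}_{L^2L^3}\ls T^{1/4}\nm{w}_T$,
\[
\int_0^T|\br{\ell,w}|\le o(1)(1+\nm{z}_T)\nm{w}_T .
\]
The same estimates show that $\ell\in L^2(0,T;V^*)$. Use Lemma \ref{lions} to solve
\[
(B\dt z^+,w)+a(Mz^+,Mw)=\br{\ell,w},\qquad z^+(0)=\dt^nv(0)\in\cH .
\]
The energy identity gives $\nm{z^+}_T\le Q\rho+o(1)(1+\nm{z}_T)$. The map $z\mapsto z^+$ is affine and its linear part has norm $o(1)$. So it has a fixed point, and $\nm{z}_T\le Q\rho$ for small $T$.

For this $z$, the residual of \eqref{weakv} in $V^*$ (with $\tilde G$ in place of $G$) has zero $n$th time derivative. Its lower derivatives vanish at $t=0$ by \eqref{compatible}. Thus the residual is zero. Lemma \ref{korn}(2) supplies $q$, so that $u=Mv$ solves \eqref{iteration}. It has the prescribed initial derivatives.

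\emph{Step 3: spatial regularity.} By \eqref{geom1}, $|F|_{m-2}\le Q\rho$ and $|F|_{m-1}\le C_R$. By \eqref{lowv}, $\nm{\dt^ju}_1\le Q\rho$ for $j<n$. Lemma \ref{regularity} with $r=m-1$ gives $|u|_{m-1}\le Q\rho$. Next,
\[
\dt^nu=M\big(z-[\dt^n,\cB^T]u\big).
\]
The commutator is bounded in $L^2$ by $C|\dt\nabla\varphi|_{m-2}|u|_{m-2}\le Q\rho$. It is bounded in $H^1$ by $C|\dt\nabla\varphi|_{m-1}|u|_{m-1}\le C_R$. Hence $\nm{\dt^nu}_T\le Q\rho+o(1)$. Lemma \ref{regularity} with $r=m$ and $r=m+1$ now gives
\[
\nm{u}_\cK+\sup|q|^\circ_{m-1}+\big\||q|^\circ_m\big\|_{L^2_t}\le Q\rho+o(1).
\]
Take $R=2Q\rho$, with $Q$ large enough to make $\cK$ nonempty, and then take $T$ small.
\end{proof}

\subsubsection{Contraction Theorem}
\begin{theorem}\label{contraction}
Let $(u^i,q^i,\eta^i)$ be produced from $\tilde u^i\in\cK$, $i=1,2$, and write $f^\sharp=f^1-f^2$. Then
\[
\nm{u^\sharp}_{L^2H^1}\le C_R\sqrt T\,\nm{\tilde u^\sharp}_{L^2H^1}.
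\]
\end{theorem}
\begin{proof}
Let $d=\nm{\tilde u^\sharp}_{L^2H^1}$. From $\dt\eta^\sharp+(\tilde u^1)'\cdot D\eta^\sharp=\tilde u^\sharp\cdot\cN^2$ and Lemma \ref{transport},
\begin{equation}\label{etadiff}
\nm{\eta^\sharp}_{L^\infty H^{1/2}}\le C_R\sqrt T\,d,\qquad \nm{\dt\eta^\sharp}_{L^2H^{-1/2}}\le C_R\,d .
\end{equation}
The matrix $\cB$ is affine in $\varphi$, so we have the exact identity
\[
\cB^\sharp:\nabla u^2=\p_3\varphi^\sharp\,D\cdot(u^2)'-D\varphi^\sharp\cdot\p_3(u^2)'=\nabla\cdot\zeta,\qquad
\zeta=\varphi^\sharp\big(-\p_3(u^2)',\,D\cdot(u^2)'\big).
\]
The field $\zeta$ contains no derivative of $\varphi^\sharp=\tilde b\eb^\sharp$, and it vanishes on $\Sigma_b$. Therefore $\psi=u^\sharp+M^1\zeta$ lies in $W$ and satisfies $\cB^1:\nabla\psi=0$. Moreover
\[
\nm{\zeta}_1\le C_R\nm{\eta^\sharp}_{1/2},\qquad
\nm{\dt\zeta}_0+\nm{F^\sharp}_0\le C_R\big(\nm{\eta^\sharp}_{1/2}+\nm{\dt\eta^\sharp}_{-1/2}+\nm{\tilde u^\sharp}_1\big).
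\]
Subtract the two equations \eqref{iteration} and test with $\psi$. The pressure difference disappears:
\[
(J^1\dt u^\sharp,\psi)+a^1(u^\sharp,\psi)=(F^\sharp-J^\sharp\dt u^2,\psi)-(\sA^\sharp\nabla u^2-q^2\cB^\sharp,\nabla\psi).
\]
The coefficient differences are bounded in $L^2$ by $C_R\nm{\eta^\sharp}_{1/2}$. Substituting $u^\sharp=\psi-M^1\zeta$, we find
\[
\frac d{dt}\int_\Omega J^1|\psi|^2+c\nm{\psi}_1^2\le C_R\nm{\eta^\sharp}_{1/2}^2+C_R\big(\nm{\psi}_0+\nm{\dt\eta^\sharp}_{-1/2}+\nm{\tilde u^\sharp}_1\big)\nm{\psi}_0 .
\]
Since $\psi(0)=0$, Gronwall's inequality and \eqref{etadiff} give $\nm{\psi}_T\le C_R\sqrt T\,d$. The claim follows.
\end{proof}

\subsubsection{Local Wellposedness Theorem}
\begin{proof}[Proof of Theorem \ref{local}]
For small $T$ the iteration has a fixed point in $\cK$, which solves \eqref{system} with $p=q+\eb$. Theorem \ref{bounded}, \eqref{geom1}, \eqref{geom2} and Lemma \ref{kinematic} bound all the required norms by $Q\rho$, except the $\mathcal X^*$ norm.

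For that norm, write $\dt^nu=Mz+[\dt^n,M]v$. The time derivative of the commutator is at most $Q\rho$ in $L^2L^2$, by \eqref{geom1} and \eqref{geom3}. By \eqref{diff}, \eqref{gamma} and \eqref{geom3}, $\dt(Bz)$ is at most $Q\rho$ in $L^2V^*$. It remains to note that
\[
(Mz,\dt(JMw))=(Bz,\dt w)+(Mz,\dt(JM)w).
\]
Taking $\rho^2=K_0$ gives the stated estimate; if $K_0=0$, take the zero solution. Since $\varphi\in C^{m-1}$ and $\p_3\varphi\ge\delta/2$, the map $\Phi$ is a diffeomorphism of the stated class.

The proof of Theorem \ref{contraction} uses only that the norms are finite, that $J$ is bounded below, and that the two solutions start from the same $(u,\eta)$. Applied with $\tilde u^i=u^i$ on successive short intervals, it gives uniqueness.
\end{proof}

\begin{remark}\label{lifespan}
The proof gives an existence time that depends only on $n,b,\delta,\epsilon$ and $\rho$. The norms $|u|_m$ and $\nm{\eta}_{m+1/2}$ are continuous in time. For $\eta$ this is Lemma \ref{transport}. For $\dt^nu$ it follows from $z\in C([0,T];\cH)$ and the bound on the commutator above. For $j<n$ it follows from $\dt^ju\in L^2H^{m-2j+1}\cap H^1H^{m-2j-1}$.
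\end{remark}

\section{Global Wellposedness for Horizontally Infinite Domain}

From now on $\Sigma=\mathbb R^2$, $b=b_0$, $\epsilon=1$, $m=4N$ and $k=2N+4$. The hypothesis $N\ge4$ says that $k+4\le m$. We consider a solution on $[0,T]$ of the class built in Section 2.

\subsection{Preliminaries}
Put $\phi=\varphi-x_3=\tilde b\eb$, and let $\sA_0,a_0$ be the flat versions of $\sA,a$. Both $u$ and $v$ solve a system of the form
\begin{equation}\label{flat}
\begin{gathered}
(\dt y,w)+a_0(y,w)-(q,\nabla\cdot w)+(\nabla\eb,w)=(f^0,w)+(f^1,\nabla w)\quad(w\in W),\\
\nabla\cdot y=g,\qquad \dt\eta=y_3+h\ \text{ on }\Sigma .
\end{gathered}
\end{equation}
For $y=u$, equation \eqref{weak} gives
\begin{equation}\label{udata}
\begin{aligned}
f^0&=(1-J)\dt u+(I-\cB)\nabla\eb-U\cdot\nabla u,& g&=(I-\cB):\nabla u,\\
f^1&=(\sA_0-\sA)\nabla u+q(\cB-I),& h&=-u'\cdot D\eta .
\end{aligned}
\end{equation}
For $y=v$ we have $g=h=0$, and we denote the force by $\ff=(\ff^0,\ff^1)$. By \eqref{weakv},
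\[
(\ff^0,w)+(\ff^1,\nabla w)=\big((I-B)\dt v-JM^T\dt M\,v-G,\,w\big)+a_0(v,w)-a(Mv,Mw).
\]
We only need the following description. Each component of $\ff$ is a finite sum of terms
\begin{equation}\label{vdata}
c(Z)\,Y,\qquad Z=(\nabla\phi,\nabla^2\phi,\dt\phi,\nabla\dt\phi,v),
\end{equation}
where $c$ is smooth near $0$ and $c(0)=0$. The factor $Y$ is a component of $v$ or $\nabla v$, or, in $\ff^0$ only, of $\dt v$.

Finally, every $w\in V$ satisfies
\begin{equation}\label{flux}
w_3|_\Sigma=-D\cdot\int_{-b}^0w'\,dx_3 .
\end{equation}

\subsection{Definition of Energy and Dissipation}
Let
\[
\tau=1+t,\qquad \alpha=\tau^{-(1+\lambda)/2},\qquad \beta=\tau^{-1-\lambda/2}=\tau^{-1/2}\alpha .
\]
Note that $\alpha^2$ and $\beta$ are integrable. Define
\begin{align*}
\cD&=|u|_{m+1}^2+(|q|^\circ_m)^2+\nm{D\eta}_{m-3/2}^2,\\
\mathcal S&=\nm{D^2\eta}_{k-2}+\nm{Du}_{k-1}+\nm{Dq}_{k-2}+|\dt u|_{k-2}+|\dt q|^\circ_{k-3},\\
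X(T)&=\sup_{[0,T]}\big(|u|_m+\nm{\eta}_m+\tau^{-1/2}\nm{\eta}_{m+1/2}\big)+\Big(\int_0^T\cD\Big)^{1/2}\\
&\qquad+\sup_{[0,T]}\big(\tau^{\lambda/2}\nm{\eta}_0+\alpha^{-1}(\nm{u}_k+\nm{q}_{k-1})+\beta^{-1}\mathcal S\big).
\end{align*}
Until Section \ref{end} we assume that $X=X(T)$ is below a small universal constant. In particular $J\ge1/2$. Put $X_0^2=\cE_{2N}(0)+\cF_{2N}(0)$.

\subsection{Interpolation Estimates}
\begin{lemma}\label{interp}
On $[0,T]$ we have
\begin{gather}
[\nabla\phi]_{m-1}+|v|_m+|\theta|_m\ls X,\qquad |v-u|_m\ls X^2,\label{i1}\\
|\dt(v-u)|_r\ls X\big(|u|_r+|\dt u|_r\big)\qquad(2\le r\le m-1),\label{i2}\\
\nm{\eb}_{L^\infty}+\nm{D\eta}_{k-1}+|u|_k+|q|^\circ_{k-1}+|v|_k+|\theta|_k\ls X\alpha,\label{i3}\\
[\nabla\phi]_k\ls X\tau^{-1/2},\qquad |v-u|_k\ls X^2\beta,\label{i4}\\
\nm{Dv}_{k+1}+\nm{\dt v}_k+|\dt u|_{k-1}\ls X\tau^{-1/2},\qquad \nm{D^2\eta}_{k+1}\ls X\tau^{-1/4},\label{i5}\\
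\nm{Y}_{L^\infty}\ls X\tau^{-1-\lambda/4}\qquad\text{for }Y=u,\ \nabla u,\ q,\ v,\ \nabla v,\ \dt v.\label{i6}
\end{gather}
\end{lemma}
\begin{proof}
Lemma \ref{kinematic} gives $[\nabla\phi]_{m-1}\ls|\eb|^\circ_m\ls X$. The difference $v-u$ is bilinear in $\nabla\phi$ and $u$. So $|\theta|_r\ls|v|_r\ls|u|_r$ for $r\le m-1$, and $|\dt(v-u)|_{m-2}\ls X^2$. By Lemma \ref{moser},
\[
\nm{v-u}_m\ls X\nm{u}_m+\nm{u}_{L^\infty}\nm{\eta}_{m+1/2}\ls X^2(1+\alpha\tau^{1/2})\ls X^2 .
\]
This proves \eqref{i1}, and \eqref{i2} follows from it. For \eqref{i3} use
\[
\nm{\hat\eta}_{L^1}+\nm{D\eta}_0\ls\nm{\eta}_0^{1/2}\nm{D^2\eta}_0^{1/2}\ls X\alpha .
\]

Since $k+4\le m$, interpolation gives $\nm{D^2\eta}_{k-2+i}\ls X\beta^{1-i/4}$ for $0\le i\le4$. As $\tilde b$ is affine, $\nabla^2\phi$ contains no undifferentiated $\eb$. Hence
\[
[\nabla\phi]_k\ls\nm{\eb}_{L^\infty}+\nm{D\eta}_k+|\theta|_{k-1}\ls X\tau^{-1/2},
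\]
which gives \eqref{i4}.

By \eqref{i4}, $\nm{Dv}_{k-1}+|\dt v|_{k-2}\ls X\beta$. With four more spatial derivatives, these norms and $|\dt u|_{k-2}$ are $\ls X$. With two more they are therefore $\ls X\beta^{1/2}$. This gives \eqref{i5}.

Each $Y$ in \eqref{i6} satisfies $\nm{Y}_1\ls X\alpha$ and $\nm{DY}_2\ls X\beta$. Lemma \ref{lowfreq} gives $\nm{Y}_{L^\infty}\ls X\beta\sqrt{\log(2\tau)}$.
\end{proof}

\subsection{Nonlinear Estimates}
For the terms \eqref{udata}, let $\cY_r=|f^0|_{r-2}+|f^1|^\circ_{r-1}+|g|^\circ_{r-1}$. For the terms of \eqref{diff}, let
\[
\cR_i=\sum_{j=1}^i\big(\nm{\Gamma_j}_{V^*}+\nm{\dt^jG}_0+\nm{\dt B\,\dt^jv}_0\big).
\]

\begin{lemma}\label{nonlinearu}
We have
\[
\cY_k+\cR_{k/2}\ls X^2\beta,\qquad \cY_m\ls X^2+X|q|^\circ_{m-1},\qquad \int_0^T(\cY_{m+1}^2+\cR_n^2)\ls X^4 .
\]
\end{lemma}
\begin{proof}
Lemmas \ref{poisson} and \ref{kinematic} give
\begin{equation}\label{gravity}
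|\nabla\eb|_{r-2}\ls\nm{D\eta}_{r-5/2}+|u|_{r-3}\qquad(4\le r\le m+1).
\end{equation}
For $4\le r\le m$ the product rules give
\[
\cY_r\ls\big([\nabla\phi]_{r-1}+|U|_{r-2}\big)\big(|u|_r+|q|^\circ_{r-1}+|\nabla\eb|_{r-2}\big).
\]
With Lemma \ref{interp}, this proves the claims on $\cY_k$ and $\cY_m$. In the same way $|f^0|_{m-1}\ls X\sqrt\cD$.

The terms of $f^1$ and $g$ have the form $cY$, where $c=c(\nabla\phi)$, $c(0)=0$, and $Y$ is $q$ or a component of $\nabla u$. We have $|\dt(cY)|^\circ_{m-2}\ls X\sqrt\cD$ by \eqref{i1}. By Lemma \ref{moser} and \eqref{i6},
\[
\nm{cY}_m\ls X\nm{Y}_m+\nm{Y}_{L^\infty}\nm{\eta}_{m+1/2}\ls X\sqrt\cD+X^2\tau^{-1/2-\lambda/4}.
\]
This is square integrable, which proves the claim on $\cY_{m+1}$.

For $i\in\{k/2,n\}$, Lemma \ref{kinematic} gives $\Theta_i+\nm{\dt^{i+1}\nabla\varphi}_0\ls\nm{v}_3+|\dt v|_{2i-1}$. Lemma \ref{commutator} and \eqref{i2} then give
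\[
\cR_i\ls|v|_{2i}\big(|u|_{2i-1}+|\dt u|_{2i-1}\big).
\]
This is $\ls X^2\alpha\tau^{-1/2}$ for $2i=k$, and $\ls X\sqrt\cD$ for $2i=m$.
\end{proof}

Write $\nm{\ff}_{s,*}=\nm{\Lambda^{s-1}\ff^0}_0+\nm{\Lambda^s\ff^1}_0$.

\begin{lemma}\label{nonlinearv}
We have $\nm{I_\lambda\ff}_0+\nm{\ff}_{k+2,*}\ls X^2\alpha$ and $\nm{\ff}_{k+1,*}\ls X^2\beta$. Also $\nm{I_\lambda(v-u)}_0\ls X^2$.
\end{lemma}
\begin{proof}
Consider a term \eqref{vdata}. We have $\nm{Z}_0\ls X$ and $\nm{Z}_{L^\infty}+\nm{Y}_1\ls X\alpha$. Lemma \ref{lowfreq} gives the bound on $I_\lambda\ff$, and likewise the bound on $I_\lambda(v-u)$. By Lemma \ref{moser} and \eqref{i6},
\[
\nm{\Lambda^s(c(Z)Y)}_0\ls X\alpha\nm{\Lambda^sY}_0+X\tau^{-1-\lambda/4}\nm{D^sZ}_0 .
\]
For the terms of $\nm{\ff}_{k+2,*}$, both norms on the right are $\ls\nm{\eta}_{k+4}+|v|_{k+3}\ls X$. For the terms of $\nm{\ff}_{k+1,*}$, \eqref{i3} and \eqref{i5} give
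\begin{align*}
\nm{\Lambda^sY}_0&\ls\nm{v}_1+\nm{Dv}_{k+1}+\nm{\dt v}_k\ls X\tau^{-1/2},\\
\nm{D^sZ}_0&\ls\nm{D^2\eta}_{k+1}+\nm{Dv}_{k+1}\ls X\tau^{-1/4}.
\end{align*}
Since $\lambda<1$, the resulting bound is $\ls X^2\beta$.
\end{proof}

\subsection{Energy Estimates}
At a fixed frequency $\xi$, let $\nm{\cdot}$ be the norm of $L^2(-b,0)$, and put
\[
\nm{w}_\xi^2=\nm{\p_3w}^2+\br\xi^2\nm{w}^2,\qquad \nm{\hat f}_*^2=\br\xi^{-2}\nm{\hat f^0}^2+\nm{\hat f^1}^2,\qquad \sigma=\frac{|\xi|^2}{\br\xi^3}\le1 .
\]

\begin{lemma}\label{lyap}
There is a quadratic form $L$, comparable to $\nm{\hat y}^2+|\hat\eta|^2$ uniformly in $\xi$, such that solutions of \eqref{flat} satisfy, for almost every $\xi$,
\[
\dt L+c\,\sigma L+c\nm{\hat y}_\xi^2\le C\nm{\hat f}_*^2+C\br\xi^{-2}|\hat h|^2+2\Rea(\hat p,\hat g)+2\Rea\big(\hat\eta\,\overline{\hat h}\big).
\]
\end{lemma}
\begin{proof}
In \eqref{flat} we have $-(q,\nabla\cdot w)+(\nabla\eb,w)=-(p,\nabla\cdot w)+\int_\Sigma\eta w_3$. The flat Korn inequality holds at each frequency, as one sees by concentrating $\hat w$ near $\xi$. Testing the transformed equation with $\hat y$ gives
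\begin{equation}\label{basic}
\dt\big(\nm{\hat y}^2+|\hat\eta|^2\big)+c\nm{\hat y}_\xi^2\le C\nm{\hat f}_*^2+2\Rea(\hat p,\hat g)+2\Rea\big(\hat\eta\,\overline{\hat h}\big).
\end{equation}
Fix a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $(-\infty,-b]$. Let
\[
\chi_\xi(x_3)=\chi(\br\xi x_3),\qquad e=\br\xi^{-3}\big(i\xi\,\p_3\chi_\xi,\ |\xi|^2\chi_\xi\big).
\]
This field is divergence-free at frequency $\xi$ and vanishes at $x_3=-b$. It satisfies $e_3(0)=\sigma$ and $\nm{e}_\xi^2\ls\sigma$. Testing with $\hat\eta e$ gives
\begin{align*}
\dt\Rea(\hat y,\hat\eta e)+\sigma|\hat\eta|^2
&\le C\big(\nm{\hat f}_*+\nm{\hat y}_\xi\big)\sigma^{1/2}|\hat\eta|+C\br\xi^{-1}\nm{\hat y}\,|\hat y_3(0)+\hat h|\\
&\le\tfrac12\sigma|\hat\eta|^2+C\big(\nm{\hat f}_*^2+\nm{\hat y}_\xi^2+\br\xi^{-2}|\hat h|^2\big).
\end{align*}
Add a small multiple $\gamma$ of this to \eqref{basic}, and take $L=\nm{\hat y}^2+|\hat\eta|^2+\gamma\Rea(\hat y,\hat\eta e)$.
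\end{proof}

\begin{lemma}\label{time}
For $i\in\{k/2,n\}$ there is $E_i$, comparable to $\sum_{j=1}^i\nm{\dt^jv}_0^2$, with
\[
\frac d{dt}E_i+c\sum_{j=1}^i\nm{\dt^jv}_1^2\le C\big(\nm{D^2v}_0^2+\cR_i^2\big).
\]
\end{lemma}
\begin{proof}
Test \eqref{diff} with $w=\dt^jv$; for $j=n$ this is justified by Lemma \ref{lions}. The gravity term is
\[
(\dt^j\nabla\eb,w)=\int_\Sigma\dt^{j-1}v_3\,w_3 .
\]
For $j\ge2$ it is bounded by $C\nm{\dt^{j-1}v}_1\nm{w}_1$. For $j=1$, apply \eqref{flux} to both factors and integrate by parts, to get the bound $C\nm{D^2v}_0\nm{w}_0$. Now take $E_i=\sum_{j=1}^i\gamma^j(B\dt^jv,\dt^jv)$ with $\gamma$ small.
\end{proof}

\subsection{Comparison Estimates}
\begin{lemma}\label{comparison}
We have
\begin{align}
|u|_r+|q|^\circ_{r-1}&\ls\sum_{2j\le r}\nm{\dt^ju}_{\bar r}+\nm{D\eta}_{r-5/2}+\cY_r\qquad(r=k,\ m,\ m+1),\label{c1}\\
\mathcal S&\ls\sum_{j=1}^{k/2}\nm{\dt^ju}_0+\nm{\Lambda^{k-2}D^2v}_0+\nm{D^2\eta}_{k-2}+X^2\beta,\label{c2}\\
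\nm{u}_k+\nm{q}_{k-1}&\ls\mathcal S+\nm{D\eta}_0+X^2\beta.\label{c3}
\end{align}
\end{lemma}
\begin{proof}
We apply Lemmas \ref{stokes} and \ref{regularity}, with flat coefficients, to \eqref{flat} and \eqref{udata}. For \eqref{c1}, use \eqref{gravity} and absorb $|u|_{r-3}$ by interpolation in space. Estimate \eqref{c3} is Lemma \ref{stokes} at level $k$.

For \eqref{c2}, first apply Lemma \ref{regularity} at level $k-2$ to $(\dt u,\dt q)$:
\[
|\dt u|_{k-2}+|\dt q|^\circ_{k-3}\ls\sum_{j=1}^{k/2}\nm{\dt^ju}_0+|\nabla\theta|_{k-4}+\cY_k .
\]
By \eqref{flux}, $\nm{\nabla\theta}_{k-4}\ls\nm{\Lambda^{k-4}D^2v}_0$. The rest of $|\nabla\theta|_{k-4}$ is $\ls|\dt v|_{k-5}\ls|\dt u|_{k-5}+X^2\beta$, and $|\dt u|_{k-5}$ is absorbed by interpolation. Then apply Lemma \ref{stokes} at level $k-1$ to $(Du,Dq)$:
\[
\nm{Du}_{k-1}+\nm{Dq}_{k-2}\ls\nm{\dt u}_{k-2}+\nm{D^2\eta}_{k-3}+\cY_k .\qedhere
\]
\end{proof}

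\subsection{A Priori Estimates}
\begin{theorem}\label{apriori}
If $X$ is small, then $X\ls X_0+X^{3/2}$ and $\mathcal G_N(T)\ls X_0^2+X^2$.
\end{theorem}
\begin{proof}
Put $X_1=X_0+X^2$. By \eqref{i1} and Lemma \ref{nonlinearv}, $|v|_m+\nm{I_\lambda v}_0\ls X_1$ at $t=0$.

\emph{Step 1: decay of the horizontal derivatives.} Lemma \ref{lyap} with $y=v$ gives
\begin{equation}\label{duhamel}
L(t)\le e^{-c\sigma t}L(0)+C\int_0^te^{-c\sigma(t-s)}\nm{\hat\ff(s)}_*^2\,ds .
\end{equation}
Multiply by $|\xi|^{-2\lambda}$ and integrate in $\xi$. Lemma \ref{nonlinearv} yields
\begin{equation}\label{riesz}
\nm{I_\lambda u}_0+\nm{I_\lambda\eta}_0\ls X_1 .
\end{equation}
Since $\sigma\le1$ and $1+t\le(1+t-s)+(1+s)$, we have
\[
(1+t)^{2+\lambda}e^{-c\sigma t}\ls\sigma^{-2-\lambda},\qquad
(1+t)^{2+\lambda}e^{-c\sigma(t-s)}\ls\sigma^{-2-\lambda}+\sigma^{-2}\frac{(1+s)^{2+\lambda}}{(1+t-s)^2}.
\]
The weight $\omega=|\xi|^4\br\xi^{2k-4}$ satisfies $\omega\sigma^{-2}=\br\xi^{2k+2}$ and $\omega\sigma^{-2-\lambda}\ls|\xi|^{-2\lambda}+\br\xi^{2k+4}$. Integrating \eqref{duhamel} against $\omega$ and using Lemma \ref{nonlinearv}, we get
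\[
\beta^{-2}\int\omega L\,d\xi\ls X_1^2+\int_0^T\big(\nm{I_\lambda\ff}_0^2+\nm{\ff}_{k+2,*}^2\big)+\sup_{[0,T]}\beta^{-2}\nm{\ff}_{k+1,*}^2\ls X_1^2 .
\]
That is,
\begin{equation}\label{decay}
\nm{\Lambda^{k-2}D^2v}_0+\nm{D^2\eta}_{k-2}\ls X_1\beta .
\end{equation}
Interpolation with \eqref{riesz} gives $\nm{\eta}_0\ls X_1\tau^{-\lambda/2}$ and $\nm{D\eta}_0\ls X_1\alpha$.

\emph{Step 2: decay of the remaining derivatives.} Lemmas \ref{time} and \ref{nonlinearu}, with \eqref{decay}, give
\[
\frac d{dt}E_{k/2}+cE_{k/2}\ls X_1^2\beta^2 .
\]
Hence $E_{k/2}\ls X_1^2\beta^2$. By \eqref{i4}, \eqref{c2} and \eqref{c3}, we get $\mathcal S\ls X_1\beta$ and $\nm{u}_k+\nm{q}_{k-1}\ls X_1\alpha$.

\emph{Step 3: the top order.} Apply Lemma \ref{lyap} with $y=u$. Multiply by $\br\xi^{2m}$ and integrate in $\xi$ and $t$. The dissipation controls $\nm{u}_1^2+\nm{D\eta}_{m-3/2}^2$. The first two terms on the right contribute at most
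\[
C\big(\cY_{m+1}^2+\nm{h}_{m-1}^2\big)\ls\cY_{m+1}^2+X^2\cD .
\]
For the third term write $p=q+\eb$, and treat $|\xi|\le1$ and $|\xi|>1$ separately. For the fourth use \eqref{kp}. This gives
\begin{align*}
|(\Lambda^mp,\Lambda^mg)|&\ls\big(\nm{q}_m+\nm{\nabla\eb}_{m-1}\big)\nm{g}_m+\nm{\eb}_0\nm{g}_0\ls\sqrt\cD\,\cY_{m+1}+X^3\beta,\\
|(\Lambda^mh,\Lambda^m\eta)|&\ls\nm{Du}_{L^\infty}\nm{\eta}_m^2+\nm{D\eta}_{L^\infty}\nm{u}_{m+1}\nm{\eta}_m\ls X^3\tau^{-1-\lambda/4}+X^2\alpha\sqrt\cD .
\end{align*}
All these terms have time integral $\ls X^3$. Add the integrated form of Lemma \ref{time} with $i=n$, using \eqref{decay} and Lemma \ref{nonlinearu}. Then pass from $v$ to $u$ by \eqref{i1} and \eqref{i2}. We obtain
\[
\sup_{[0,T]}\Big(\nm{\eta}_m^2+\sum_{j=0}^n\nm{\dt^ju}_0^2\Big)+\int_0^T\Big(\nm{D\eta}_{m-3/2}^2+\sum_{j=0}^n\nm{\dt^ju}_1^2\Big)\ls X_0^2+X^3 .
\]
Now use \eqref{c1} with $r=m$ and $r=m+1$, absorbing the term $X|q|^\circ_{m-1}$ in $\cY_m$:
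\begin{equation}\label{top}
\sup_{[0,T]}\big(|u|_m+|q|^\circ_{m-1}+\nm{\eta}_m\big)^2+\int_0^T\cD\ls X_0^2+X^3 .
\end{equation}

\emph{Step 4: the last half derivative.} By Lemma \ref{transport} and \eqref{i6},
\[
\frac d{dt}\nm{\eta}_{m+1/2}\ls X\tau^{-1-\lambda/4}\nm{\eta}_{m+1/2}+\sqrt\cD .
\]
Gronwall's inequality and \eqref{top} give $\nm{\eta}_{m+1/2}^2\ls\tau(X_0^2+X^3)$. This completes the proof that $X\ls X_0+X^{3/2}$.

\emph{Step 5: the functional $\mathcal G_N$.} By \eqref{flux}, $\nm{\dt^j\eta}_s\ls\nm{D\dt^{j-1}v}_s$ for $j\ge1$. Hence
\[
\sum_{j=1}^n\nm{\dt^j\eta}_{m-2j}\ls X,\qquad \sum_{j=1}^{k/2}\nm{\dt^j\eta}_{k-2j}\ls\nm{Dv}_{k-2}+|\dt v|_{k-2}\ls X\beta .
\]
Since $p=q+\eb$, the definition of $X$ and \eqref{i3} give $\cE_{N+2,2}\ls X^2\beta^2$ and $\cE_{N+2,1}\ls X^2\alpha^2$. Also $\cF_{2N}\le X^2\tau$. Finally, \eqref{riesz} and \eqref{top} give $\cE_{2N}\ls X_0^2+X^2$.
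\end{proof}

\subsection{Global Wellposedness}\label{end}
\begin{proof}[Proof of Theorem \ref{global}]
For small $\kappa$ we have $J(0)\ge1/2$. Section 2, with $n=2N$, gives a unique solution on a maximal interval $[0,T^*)$. The function $X(T)$ is continuous by Remark \ref{lifespan}; the pressure norms in its supremum are continuous because $k+2\le m$. Also $X(0)\ls X_0$. If $\kappa$ is small, Theorem \ref{apriori} and continuity give $X(T)\ls X_0$ for all $T<T^*$. Therefore $\mathcal G_N(T)\ls X_0^2$.

Suppose that $T^*<\infty$. Then $\nm{u}_m^2+\nm{\eta}_{m+1/2}^2\ls(1+T^*)X_0^2$ and $J\ge1/2$ on $[0,T^*)$. At almost every time the solution satisfies the differentiated equations, and hence \eqref{compatible}. By Remark \ref{lifespan}, it can be restarted at any such time with a fixed lifespan. Restarting close to $T^*$ and using uniqueness extends the solution past $T^*$, a contradiction.
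\end{proof}

\appendix
\section{Analytic Tools}

\begin{lemma}\label{product}
For $r\ge2$ and $0\le s\le r$,
\[
|cf|_s\ls[c]_r|f|_s,\qquad |cf|^\circ_s\ls[c]_r|f|^\circ_s,\qquad [c_1c_2]_r\ls[c_1]_r[c_2]_r,\qquad [c]_r\ls|c|_r .
\]
If $c$ is a polynomial in $\nabla\varphi$ and $1/J$, and $J\ge\delta/2$, then $[c]_r\le P([\nabla\varphi]_r)$. If $c$ is smooth near $0$, $c(0)=0$ and $[Z]_r$ is small, then $[c(Z)]_r\ls[Z]_r$.
\end{lemma}
\begin{proof}
Count $\dt$ as two derivatives. A derivative of $c$ of order $l\in[1,r]$ lies in $H^{r-l}$. Products map $H^{s_1}\times H^{s_2}$ to $L^2$ when $s_1,s_2\ge0$ and $s_1+s_2>3/2$. So Leibniz's rule gives the displayed bounds. For compositions use the chain rule, H\"older's inequality, and $H^{r-l}\subset L^p$ for $2\le p\le2r/l$.
\end{proof}

The next lemma is Moser's standard consequence of the Gagliardo--Nirenberg inequalities. The second estimate is the planar one, applied for each $x_3$.

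\begin{lemma}\label{moser}
Let $c$ be smooth near $0$ with $c(0)=0$, let $\nm{Z}_{L^\infty}$ be small, and let $s\ge1$ be an integer. Then
\begin{align*}
\nm{c(Z)Y}_s&\ls\nm{Z}_{L^\infty}\nm{Y}_s+\nm{Y}_{L^\infty}\nm{Z}_s,\\
\nm{\Lambda^s(c(Z)Y)}_0&\ls\nm{Z}_{L^\infty}\nm{\Lambda^sY}_0+\nm{Y}_{L^\infty}\nm{D^sZ}_0 .
\end{align*}
\end{lemma}

\begin{lemma}\label{lowfreq}
On $\mathbb R^2\times(-b,0)$, for $\tau\ge1$ and $0<\lambda<1$,
\[
\nm{Y}_{L^\infty}\ls\tau^{-1/2}\nm{Y}_1+\sqrt{\log(2\tau)}\,\nm{DY}_2,\qquad
\nm{I_\lambda(cY)}_0\ls\nm{cY}_0+\nm{c}_0\nm{Y}_1 .
\]
\end{lemma}
\begin{proof}
We have $\nm{Y}_{L^\infty}\ls\int\nm{\hat Y(\xi)}_{H^1(-b,0)}d\xi$. Split the integral at $|\xi|=\tau^{-1/2}$ and apply the Cauchy--Schwarz inequality to each part. For the second estimate, $|\xi|^{-2\lambda}$ is integrable on the unit disc, and $\nm{cY}_{L^2_{x_3}L^1_{x'}}\le\nm{c}_0\nm{Y}_{L^\infty_{x_3}L^2_{x'}}$.
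\end{proof}

\section{Estimates for Fundamental Equations}
The following classical results are quoted without proof.

\begin{lemma}\label{classical}
Let $O\subset\mathbb R^3$ be a bounded Lipschitz domain.
\begin{enumerate}
\item (Korn's inequality \cite{KO}.) Suppose that $O$ is star-shaped with respect to a ball $O'$. Then $\nm{\nabla w}_{L^2(O)}\le C(\nm{\mathbb Dw}_{L^2(O)}+\nm{\nabla w}_{L^2(O')})$ for $w\in H^1(O)$, where $C$ depends only on the ratio of the diameters.
\item (Bogovskii's theorem \cite[Section III.3]{Ga}.) The divergence has a bounded right inverse from the mean-zero functions in $L^2(O)$ to $H^1_0(O)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite{KP}, \cite[Chapter 3]{BCD}}]\label{transport}
Let $s>2$, $u\in L^1(0,T;H^s(\Sigma))$ and $\eta_0\in H^s(\Sigma)$. The equation $\dt\eta+u'\cdot D\eta=u_3$ has a unique solution $\eta\in C([0,T];H^s)$ with $\eta(0)=\eta_0$. It satisfies, in integrated form,
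\[
\frac d{dt}\nm{\eta}_s\ls\nm{Du}_{L^\infty}\nm{\eta}_s+(1+\nm{D\eta}_{L^\infty})\nm{u}_{H^s(\Sigma)} .
\]
This rests on the Kato--Ponce estimate
\begin{equation}\label{kp}
|(\Lambda^s(u'\cdot D\eta),\Lambda^s\eta)|\ls\big(\nm{Du}_{L^\infty}\nm{\eta}_s+\nm{D\eta}_{L^\infty}\nm{u}_{H^s(\Sigma)}\big)\nm{\eta}_s .
\end{equation}
The propagator of $\dt+u'\cdot D$ is bounded on $L^2$ and on $H^1$, and hence on $H^{1/2}$, by $\exp(C\int_0^T\nm{Du}_{L^\infty})$.
\end{lemma}

\begin{lemma}[{Lions' theorem, \cite{Li}, \cite[Section III.3]{Sh}}]\label{lions}
Let $B\in W^{1,\infty}(0,T;L^\infty)$ be symmetric and uniformly positive definite. Let $a_t$ be bilinear forms on $V$ that are measurable in $t$, uniformly bounded and uniformly coercive. For $z_0\in\cH$ and $\ell\in L^2(0,T;V^*)$ there is a unique $z\in C([0,T];\cH)\cap L^2(0,T;V)$ with $z(0)=z_0$ and
\[
(B\dt z,w)+a_t(z,w)=\br{\ell,w}\qquad(w\in V),
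\]
where $B\dt z$ means $\dt(Bz)-(\dt B)z$. It satisfies
\[
\tfrac12\tfrac d{dt}(Bz,z)+a_t(z,z)=\br{\ell,z}+\tfrac12((\dt B)z,z).
\]
\end{lemma}

\end{document}
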